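\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{m+1}_+}
\newcommand{\Sph}{\mathbb{S}^{\ell-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\def\pf{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{An elementary proof of partial regularity for the heat flow of fractional harmonic maps to spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du, Huang, Schikorra and Wang recently proved that, for $0<s<1$, the singular set of a stationary heat flow of $s$-harmonic maps from $\R^m$ into a sphere is null for the parabolic Hausdorff measure of dimension $m+2-2s$. We give a short, self-contained proof of their theorem. Where the energy is small, integrating the conserved current of the extended flow in the extension variable produces an approximate potential for it. The error is controlled by Hardy's inequality on a half-line. It follows that the dissipation in Struwe's monotonicity formula dominates the energy, so that the formula itself gives a power decay. No Hardy--BMO duality, Hodge decomposition, blow-up argument or fractional Schauder theory is needed.
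\end{abstract}

\tableofcontents

\section{Introduction}

The heat flow of harmonic maps into a compact manifold $N\subset\R^\ell$,
\[
\partial_tu-\Delta u\perp T_uN,
\]
goes back to Eells--Sampson \cite{ES}. In higher dimensions its analysis rests on the monotonicity formula of Struwe \cite{Struwe}, with which Chen--Struwe \cite{CSt} constructed partially smooth global solutions. For sphere targets, Chen--Li--Lin \cite{CLL} and Feldman \cite{Feldman} proved partial regularity for all stationary weak solutions, in analogy with the theorem of Evans \cite{Evans} on harmonic maps.

For fractional harmonic maps into spheres, the regularity theory was begun by Da Lio--Rivi\`ere \cite{DR} and carried to higher dimensions by Millot--Sire \cite{MS} and Millot--Pegon--Schikorra \cite{MPS}. The corresponding flow
\begin{equation}\label{nonlocal}
(\partial_t-\Delta)^su\perp T_u\Sph\ \ \hbox{in }\R^m\times(0,\infty),\qquad u=u_0\ \ \hbox{for }t\le0,
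\end{equation}
was introduced by Hyder--Segatti--Sire--Wang \cite{HSSW}. They constructed weak solutions by a Ginzburg--Landau approximation, and showed that these are partially smooth when $s=\frac12$. Badran--Cozzi \cite{BC} obtained small energy estimates for the approximation for all $s\in(0,1)$. Arbitrary stationary solutions were then treated by Du--Huang--Schikorra--Wang \cite{DHSW}. The purpose of this paper is to give a simpler proof of their main theorem.

We first fix the setting. Let $m\ge1$, $0<s<1$, and
\[
a=1-2s,\qquad n=m+1+a=m+2-2s.
\]
Points of $\Rp$ are written $X=(x,y)$ with $y>0$, and $D$ is the gradient in $X$. We put
\[
\mu_a=y^a\,dX,\qquad L=y^{-a}{\rm div}_X(y^aD\,\cdot\,)=\Delta_X+\frac ay\,\partial_y .
\]
For $u_0\in\dot H^s(\R^m,\Sph)$, let $\widehat U_0$ be its Caffarelli--Silvestre extension \cite{CaSil}. It solves $L\widehat U_0=0$. Being the convolution of $u_0$ with a positive kernel of mass one, it satisfies $|\widehat U_0|\le1$. As in \cite{HSSW,DHSW}, the flow \eqref{nonlocal} is understood through the extension of Nystr\"om--Sande \cite{NS} and Stinga--Torrea \cite{ST}. Thus $u$ is the trace on $\{y=0\}$ of a solution of
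\begin{equation}\label{flow}
\begin{cases}
\partial_tU=LU&\hbox{in }\Rp\times(0,\infty),\\
|u|=1,\quad y^a\partial_yU\big|_{y=0}\perp T_u\Sph&\hbox{on }\R^m\times(0,\infty),\\
U(\cdot,0)=\widehat U_0&\hbox{in }\Rp.
\end{cases}
\end{equation}

\begin{definition}\label{def-weak}
A map $U:\Rp\times(0,\infty)\to\R^\ell$ with
\begin{equation}\label{class}
DU\in L^\infty\big(\R_+;L^2(\mu_a)\big),\qquad \partial_tU\in L^2\big(\R_+;L^2(\mu_a)\big)
\end{equation}
is a weak solution of \eqref{flow} if $U(\cdot,0)=\widehat U_0$, its trace satisfies $|u|=1$ a.e., and
\begin{equation}\label{weak}
\iint\big(\partial_tU\cdot\Phi+DU\cdot D\Phi\big)\,\mu_adt=0
\end{equation}
for every bounded $\Phi$ with compact support in $\overline{\Rp}\times(0,\infty)$ such that $D\Phi\in L^2(\mu_adt)$ and $\Phi\cdot u=0$ on $\{y=0\}$.
\end{definition}

Stationarity refers to the variations $U(X+\epsilon\xi,t+\epsilon\theta)$, where the vector field $\xi$ and the function $\theta$ are smooth and compactly supported in $\overline{\Rp}\times(0,\infty)$, and $\xi^{m+1}=0$ on $\{y=0\}$. Set
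\begin{align*}
\cS(\xi,\theta)={}&\iint\Big[2\partial_tU\cdot(\xi\cdot DU)+2\sum_{i,j}\partial_iU\cdot\partial_jU\,\partial_i\xi^j-|DU|^2\Big({\rm div}_X\xi+\frac ay\xi^{m+1}\Big)\Big]\mu_adt\\
&+\iint\Big[2\theta|\partial_tU|^2+2\partial_tU\cdot(D\theta\cdot DU)-|DU|^2\partial_t\theta\Big]\mu_adt .
\end{align*}
The following is \cite[Definition 1.2]{DHSW}, with the derivative in $\epsilon$ written out by a change of variables.

\begin{definition}\label{def-stat}
A weak solution of \eqref{flow} is a stationary heat flow of $s$-harmonic maps if $\cS(\xi,\theta)\le0$ for all such pairs with $\xi^{m+1}\ge0$ and $\theta\ge0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{DHSW}}]\label{main}
Let $0<s<1$ and let $U$ be a stationary heat flow of $s$-harmonic maps into $\Sph$, with trace $u$. There is a closed subset $\Sigma$ of $\R^m\times(0,\infty)$ such that
\[
\mathcal H^{m+2-2s}(\Sigma)=0\qquad\hbox{and}\qquad u\in C^\infty\big(\R^m\times(0,\infty)\setminus\Sigma,\ \Sph\big).
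\]
\end{theorem}
The Hausdorff measure is that of the parabolic metric $\max\{|x-x'|,|t-t'|^{1/2}\}$.

The proof in \cite{DHSW} is the only earlier one known to us. It derives a hybrid energy inequality from a weighted Hodge decomposition, a weighted div-curl lemma, Hardy--BMO duality and the John--Nirenberg inequality. A blow-up argument and an iteration then give H\"older continuity. Smoothness is reached through a reflection, a second iteration, and Schauder estimates for $(\partial_t-\Delta)^s$.

We use instead the fact that $U$ solves a linear equation for $y>0$, so that small energy gives the pointwise bound $y|DU|\le\ve$. Let $w$ be a primitive of $U\wedge\partial_yU$ in the variable $y$. The difference $A=Dw-U\wedge DU$ satisfies
\begin{equation}\label{idea}
y|\partial_yA|=2y\,|DU\wedge\partial_yU|\le2\ve|DU|.
\end{equation}
By Hardy's inequality, the conserved current $U\wedge DU$ is therefore a gradient up to a small relative error in $L^2$. Testing its conservation law with $w$ bounds the Gaussian energy $\cD(\tau)$ of a time slice by the dissipation term in the monotonicity formula. That formula then reads
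\[
\tau\,\cD'(\tau)\ge\alpha\,\cD(\tau),
\]
with any prescribed $\alpha<\min\{1,2s\}$. In particular we may take $\alpha>s$. This makes the nonlinearity subcritical, and one energy estimate in Fourier variables gives smoothness for all $s$ at once. Besides interior estimates for uniformly parabolic linear equations and Vitali's covering lemma, we use only the textbook facts recalled in the Appendix.

Several ingredients are known, although we prove them here. The conservation law for sphere targets goes back to Chen \cite{Chen} and Shatah \cite{Shatah}, and was applied to regularity by H\'elein \cite{Helein}. For \eqref{flow}, it appears in \cite{HSSW,DHSW}, as does the monotonicity formula. The separate treatment of $U\wedge DU$ and $|U|^2-1$ comes from Mazowiecka--Rodiac--Schikorra \cite{MRS} and \cite{DHSW}. Lemma \ref{pointwise} is a version of the distance estimates of Scheven \cite{Scheven} and \cite[Lemma 3.2]{DHSW}. The idea of deducing regularity from a \L ojasiewicz inequality between the two terms of Struwe's formula is taken from Waldron \cite{Waldron}, who used it for the classical flow in two dimensions, together with a moment bound like \eqref{moment}. Hardy spaces have been avoided by other means for harmonic maps by Chang--Wang--Yang \cite{CWY}, and harmonic extensions were used to prove compensation estimates by Lenzmann--Schikorra \cite{LS}. The step that we have not found in the literature is Theorem \ref{key} and its proof through \eqref{idea}.

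\subsection*{Organization of the Paper}
Section 2 records the conservation law in self-similar variables. Section 3 proves the inequality between energy and dissipation, and Section 4 the monotonicity formula. Section 5 combines them into a gradient bound near $\mathcal H^n$-almost every point. Section 6 deduces smoothness. The Appendix contains the weighted Hardy and Poincar\'e inequalities.

\section{Structure of the flow in self-similar variables}

From now on $U$ is as in Theorem \ref{main}. Unless stated otherwise, $C$ depends only on $m$, $\ell$ and $s$. For $p,q\in\R^\ell$ we write $p\wedge q=(p^iq^j-p^jq^i)_{i<j}$, so that
\begin{equation}\label{lagrange}
|p\wedge q|^2+(p\cdot q)^2=|p|^2|q|^2 .
\end{equation}
Smallness of a map $V$ with $|V|\le1$ will be measured by the scale invariant function
\[
\delta_V=y|DV|+1-|V|^2 .
\]

\begin{lemma}\label{global}
The map $U$ is smooth for $y>0$. It satisfies $|U|\le1$ and $\delta_U\le C_0$, where $C_0=C_0(m,\ell,s)\ge1$.
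\end{lemma}
\pf
For a unit vector $p$ let $v=(U\cdot p-1)_+$. Since $0\le v\le|U-\widehat U_0|$, \eqref{class} shows that $v(\cdot,t)\in H^1(\mu_a)$ for a.e.\ $t$, and its trace is zero. Testing $\partial_tU=LU$ with $vp$ gives
\[
\frac12\frac d{dt}\int v^2\mu_a=-\int|Dv|^2\mu_a\le0 .
\]
As $v(\cdot,0)=0$, we get $v=0$ for every $p$, that is, $|U|\le1$. Extended by $\widehat U_0$ for $t\le0$, the map $U$ is a bounded weak solution of $\partial_tU=LU$ in $\Rp\times\R$. Interior estimates on $B_{y/2}(x,y)\times(t-y^2,t]$ give smoothness and $y|DU|\le C$.
\qed

Introduce the Gaussian measure on $\Rp$ and the associated operator
\[
d\gamma=e^{-|X|^2/4}\mu_a,\qquad \cL=L-\tfrac12X\cdot D .
\]
We write $\|\cdot\|$ for the norm of $L^2(\gamma)$. For smooth $f$ and $\phi\in C_0^\infty(\Rp)$ one has $\int Df\cdot D\phi\,d\gamma=-\int\phi\,\cL f\,d\gamma$. Given $z=(x_0,t_0)\in\R^m\times(0,\infty)$ and $0<\tau<t_0$, put $X_0=(x_0,0)$ and
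\[
V_{z,\tau}(X)=U(X_0+\sqrt\tau X,\ t_0-\tau).
\]

\begin{lemma}\label{conservation}
For every $z$ and a.e.\ $\tau\in(0,t_0)$, the maps $V=V_{z,\tau}$ and $F=\cL V$ satisfy
\begin{equation}\label{slice}
V\in C^\infty(\Rp)\cap H^1(\gamma),\quad F\in L^2(\gamma),\quad |V|\le1,\quad |V|=1\ \hbox{on }\{y=0\},
\end{equation}
and
\begin{equation}\label{law}
\int\big((V\wedge DV)\cdot D\phi+(V\wedge F)\,\phi\big)\,d\gamma=0\qquad\hbox{for all }\phi\in H^1(\gamma).
\end{equation}
\end{lemma}
\pf
The interior equation gives
\begin{equation}\label{F}
F(X)=\tau\,\partial_tU(X_0+\sqrt\tau X,t_0-\tau)-\tfrac12X\cdot DV(X),
\end{equation}
so \eqref{slice} follows from Definition \ref{def-weak} and Lemma \ref{global}. In \eqref{weak} take $\Phi=\varphi(t)\phi(X)(U^ie_j-U^je_i)$, where $(e_i)$ is the standard basis of $\R^\ell$. The terms quadratic in $DU$ cancel. Letting $\phi$ run through a countable dense family, we find that for a.e.\ $t$,
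\[
\int\big((U\wedge DU)\cdot D\phi+(U\wedge\partial_tU)\,\phi\big)\mu_a=0\qquad\hbox{for all }\phi\in C_0^\infty(\overline{\Rp}).
\]
Rescale and replace $\phi$ by $\phi\, e^{-|X|^2/4}$. This gives \eqref{law} for $\phi\in C_0^\infty(\overline{\Rp})$, and by density for $\phi\in H^1(\gamma)$.
\qed

\section{Energy--dissipation inequality under a pointwise smallness condition}

This section contains the main step of the proof. It concerns a single map on $\Rp$.

\begin{theorem}\label{key}
Let $0<\alpha<\min\{1,2s\}$ and $K\ge1$. There is $\ve=\ve(m,\ell,s,\alpha,K)\in(0,1)$ with the following property. If $V$ and $F=\cL V$ satisfy \eqref{slice}, \eqref{law},
\begin{equation}\label{moment}
\big\|(1+|X|)DV\big\|^2\le K\big(\|DV\|^2+\|F\|^2\big),
\end{equation}
and
\begin{equation}\label{small}
\delta_V\le\ve(1+|X|)\quad\hbox{in }\Rp,
\end{equation}
then
\begin{equation}\label{loj}
\alpha\|DV\|^2\le2\|F\|^2 .
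\end{equation}
\end{theorem}
\pf
Put $E=(\|DV\|^2+\|F\|^2)^{1/2}$. In this proof $C$ may also depend on $K$.

\medskip\noindent{\it Step 1. An approximate potential.}
By \eqref{moment} and Fubini's theorem, there is $b\in[1,2]$ with
\begin{equation}\label{level}
\int_{\R^m}(1+|x|)^2|DV(x,b)|^2e^{-|x|^2/4}\,dx\le CE^2 .
\end{equation}
Let $p=V(0,b)$. Integrating \eqref{small} along a horizontal segment gives
\[
|V(x,b)-p|\le\min\{2,\ \ve|x|(3+|x|)\}\le2\sqrt\ve\,(1+|x|).
\]
Define
\[
w(x,y)=p\wedge V(x,b)+\int_b^y(V\wedge\partial_yV)(x,y')\,dy',\qquad A=Dw-V\wedge DV .
\]
Both are smooth in $\Rp$. We have $A_{m+1}=0$, and for $1\le j\le m$,
\begin{align*}
A_j(x,b)&=\big(p-V(x,b)\big)\wedge\partial_jV(x,b),\\
\partial_yA_j&=\partial_j(V\wedge\partial_yV)-\partial_y(V\wedge\partial_jV)=2\,\partial_jV\wedge\partial_yV .
\end{align*}
Hence
\[
|A(x,b)|\le2\sqrt\ve\,(1+|x|)|DV(x,b)|,\qquad y|\partial_yA|\le2\ve(1+|X|)|DV| .
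\]
Apply Hardy's inequality (Lemma \ref{hardy}) on each vertical line and integrate against $e^{-|x|^2/4}dx$. By \eqref{level} and \eqref{moment},
\begin{equation}\label{A}
\|A\|\le C\sqrt\ve\,E .
\end{equation}
The same lemma gives $w\in L^2(\gamma)$, because $|w(x,b)|\le1$ and $y|\partial_yw|\le1+|X|$. Thus $w\in H^1(\gamma)$. Subtracting a constant from $w$ does not change $A$, so we may assume $\int w\,d\gamma=0$.

\medskip\noindent{\it Step 2. Testing the equations.}
Use the components of $w$ as test functions in the corresponding components of \eqref{law}. Since $Dw=V\wedge DV+A$, we obtain
\begin{equation}\label{angular}
\int|V\wedge DV|^2d\gamma=-\int(V\wedge F)\cdot w\,d\gamma-\int(V\wedge DV)\cdot A\,d\gamma .
\end{equation}
The function $\rho=\frac12(|V|^2-1)\in H^1(\gamma)$ is bounded and has zero trace. It satisfies $D\rho=V\cdot DV$ and $\cL\rho=V\cdot F+|DV|^2\in L^1(\gamma)$. Testing this equation with $\rho$ gives
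\begin{equation}\label{radial}
\int\big(|V\cdot DV|^2+\rho|DV|^2\big)d\gamma=-\int(V\cdot F)\rho\,d\gamma .
\end{equation}
Put $W=(w,\rho)$ and add \eqref{angular} and \eqref{radial}. By \eqref{lagrange} and $|V|^2=1+2\rho\le1$,
\[
\int(1+3\rho)|DV|^2d\gamma\le\|F\|\,\|W\|+\|DV\|\,\|A\| .
\]
Now $\int|\rho||DV|^2d\gamma\le C\ve E^2$ by \eqref{small} and \eqref{moment}. With \eqref{A}, this yields
\begin{equation}\label{tested}
\|DV\|^2\le\|F\|\,\|W\|+C\sqrt\ve\,E^2 .
\end{equation}

\medskip\noindent{\it Step 3. Conclusion.}
Let $\lambda=\min\{\frac12,s\}$. Since $w$ has mean zero and $\rho$ has zero trace, Lemma \ref{poincare} applies to each component of $W$. As $DW=(V\wedge DV+A,\ V\cdot DV)$, we get from \eqref{lagrange}
\[
\sqrt\lambda\,\|W\|\le\|DW\|\le\|DV\|+\|A\| .
\]
Insert this in \eqref{tested}, and use \eqref{A} and $\lambda^{-1/2}\|F\|\|DV\|\le\frac12\|DV\|^2+\frac1{2\lambda}\|F\|^2$. The result is
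\[
\lambda\|DV\|^2\le\|F\|^2+C\sqrt\ve\,\big(\|DV\|^2+\|F\|^2\big).
\]
Since $\alpha<2\lambda$, this implies \eqref{loj} when $\ve$ is small.
\qed

\section{Energy monotonicity inequality and moment inequality}

This is the only section in which stationarity is used. For $z=(x_0,t_0)$ and $0<\tau<t_0$, Struwe's energy is
\[
\cD(z,\tau)=\|DV_{z,\tau}\|^2=\tau^{1-\frac n2}\int_{\Rp}|DU(X,t_0-\tau)|^2e^{-\frac{|X-X_0|^2}{4\tau}}\mu_a .
\]

\begin{lemma}\label{monotonicity}
There is $K=K(m,s)$ such that, for every $z$, the map $V_{z,\tau}$ satisfies \eqref{moment} for a.e.\ $\tau\in(0,t_0)$. Moreover, in the sense of distributions on $(0,t_0)$,
\begin{equation}\label{mono}
\tau\,\partial_\tau\cD(z,\tau)\ge2\|\cL V_{z,\tau}\|^2 .
\end{equation}
\end{lemma}
\pf
We first remove the sign condition on $\xi^{m+1}$ in Definition \ref{def-stat}. Let $\xi$ be a vertical field vanishing on $\{y=0\}$. Put $\xi_k=\chi(ky)\xi$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $U$ is smooth on the support of $\xi_k$, integration by parts gives
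\[
\cS(\xi_k,0)=2\iint(\partial_tU-LU)\cdot(\xi_k\cdot DU)\,\mu_adt=0 .
\]
The functions $|D\xi_k|+|\xi_k|/y$ are uniformly bounded, so $\cS(\xi,0)=0$ by dominated convergence. Horizontal fields are admissible with either sign. Hence $\cS(\xi,0)=0$ whenever $\xi^{m+1}=0$ on $\{y=0\}$.

Assume $X_0=0$, write $\tau=t_0-t$, and set
\[
G=\tau^{-\frac n2}e^{-\frac{|X|^2}{4\tau}},\qquad T=\partial_tU-\frac{X\cdot DU}{2\tau},\qquad q=1-\frac n2+\frac{|X|^2}{4\tau}.
\]
Then $DG=-\frac X{2\tau}G$ and $\partial_t(\tau G)=-qG$. For $0\le\varphi\in C_0^\infty((0,t_0))$ we take $\xi=\frac12\varphi(t)XG$ and $\theta=\varphi(t)\tau G$. These choices are justified by a cut-off at spatial infinity, whose errors tend to zero by \eqref{class}. We obtain
\begin{align}
0=\cS(\xi,0)&=\iint\varphi\,\big[T\cdot(X\cdot DU)+q|DU|^2\big]G\,\mu_adt,\label{space}\\
0\ge\cS(0,\theta)&=\iint\varphi\,\big[2\tau\,T\cdot\partial_tU+q|DU|^2\big]G\,\mu_adt-\int\varphi'(t)\cD(z,t_0-t)\,dt .\label{time}
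\end{align}
Subtracting \eqref{space} from \eqref{time} gives $\partial_\tau\cD\ge2\tau\int|T|^2G\mu_a$. Under the rescaling that defines $V=V_{z,\tau}$, the measure $G\mu_a$ becomes $\gamma$, and $\tau T$ becomes $F=\cL V$ by \eqref{F}. This proves \eqref{mono}. Since $\varphi$ is arbitrary, \eqref{space} also shows that for a.e.\ $\tau$,
\[
\frac14\big\||X|DV\big\|^2=\Big(\frac n2-1\Big)\|DV\|^2-\int F\cdot(X\cdot DV)\,d\gamma
\le\frac n2\|DV\|^2+2\|F\|^2+\frac18\big\||X|DV\big\|^2 .
\]
The last term is finite by \eqref{class}. Absorbing it gives \eqref{moment}.
\qed

\section{Proof of Theorem \ref{main}: Energy decay}

For $z_*=(x_*,t_*)\in\R^m\times(0,\infty)$ and $X_*=(x_*,0)$, let
\begin{align*}
\widehat P_r(z_*)&=\{(x,t):\ |x-x_*|<r,\ |t-t_*|<r^2\},\\
P_r^+(z_*)&=\{(X,t):\ y>0,\ |X-X_*|<r,\ |t-t_*|<r^2\}.
\end{align*}
We first convert bounds on $\cD$ into pointwise bounds.

\begin{lemma}\label{pointwise}
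Let $\beta\ge0$, $M>0$ and $3r^2<t_*$. Suppose that for every $z\in\widehat P_r(z_*)$,
\[
\cD(z,\tau)\le M^2\tau^\beta\quad\hbox{for a.e. }\tau\in(0,r^2).
\]
Then $\delta_U\le C_1My^\beta$ in $P^+_{r/2}(z_*)$, where $C_1=C_1(m,\ell,s)$.
\end{lemma}
\pf
By Fatou's lemma and interior smoothness, the hypothesis holds for every $\tau\in(0,r^2)$. Fix $(x,y,t)\in P^+_{r/2}(z_*)$ and let $B=B_{2y}(x,0)\cap\Rp$. Taking $z=(x,t'+y^2)$ and $\tau=y^2$, we get
\begin{equation}\label{ball}
\int_B|DU(\cdot,t')|^2\mu_a\le CM^2y^{n-2+2\beta}\qquad\hbox{for }t-y^2\le t'\le t .
\end{equation}
The derivatives $\partial_jU$, $j\le m$, solve $\partial_tv=Lv$, and $\partial_yU$ solves $\partial_tv=Lv-ay^{-2}v$. The interior $L^2$ to $L^\infty$ estimate on $B_{y/2}(x,y)\times(t-y^2,t]$ therefore gives
\begin{equation}\label{gradient}
|DU(\cdot,t)|\le CMy^{\beta-1}\quad\hbox{in }B_{y/4}(x,y).
\end{equation}
To bound $1-|U|$, we may assume by continuity that $t$ is a time at which $U(\cdot,t)$ has a sphere-valued trace. For a.e.\ $x'$ with $|x'-x|<y/4$, \eqref{gradient} gives
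\[
1-|U(x,y,t)|\le|U(x,y,t)-u(x',t)|\le CMy^\beta+\int_0^y|\partial_yU(x',y',t)|\,dy' .
\]
Average over $x'$. By the Cauchy--Schwarz inequality and \eqref{ball}, the average of the last term is at most
\[
Cy^{-m}\big(y^{m+1-a}\big)^{1/2}\big(M^2y^{n-2+2\beta}\big)^{1/2}=CMy^\beta .
\]
Since $1-|U|^2\le2(1-|U|)$, the lemma follows.
\qed

Fix an exponent $\alpha=\alpha(s)$ with
\[
s<\alpha<\min\{1,2s\}.
\]

\begin{proposition}\label{decay}
There is $\ve_0=\ve_0(m,\ell,s)>0$ with the following property. Suppose that $3r^2<t_*$ and that for every $z\in\widehat P_r(z_*)$,
\begin{equation}\label{small-energy}
\cD(z,\tau)\le\ve_0^2\quad\hbox{for a.e. }\tau\in(0,r^2).
\end{equation}
Then there are an open neighborhood $O$ of $z_*$ in $\R^m\times(0,\infty)$ and $\Lambda<\infty$ such that
\begin{equation}\label{subcritical}
|DU(x,y,t)|\le\Lambda y^{\alpha-1}\qquad\hbox{for }(x,t)\in O,\ 0<y\le1 .
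\end{equation}
\end{proposition}
\pf
Take $K$ from Lemma \ref{monotonicity} and $\ve$ from Theorem \ref{key}, and put $\ve_0=\ve/C_1$. Lemma \ref{pointwise} with $\beta=0$ gives $\delta_U\le\ve$ in $P^+_{r/2}(z_*)$.

Let $r_1=\ve r/(4C_0)$, $z\in\widehat P_{r_1}(z_*)$, $0<\tau<r_1^2$ and $V=V_{z,\tau}$. If $|X|\le C_0/\ve$, the point $(X_0+\sqrt\tau X,t_0-\tau)$ lies in $P^+_{r/2}(z_*)$, so $\delta_V(X)\le\ve$. Otherwise $\delta_V(X)\le C_0\le\ve|X|$ by Lemma \ref{global}. Thus \eqref{small} holds. By Lemmas \ref{conservation} and \ref{monotonicity}, Theorem \ref{key} applies for a.e.\ such $\tau$, and \eqref{mono} gives
\[
\tau\,\partial_\tau\cD(z,\tau)\ge\alpha\,\cD(z,\tau)\quad\hbox{on }(0,r_1^2).
\]
So $\tau^{-\alpha}\cD(z,\tau)$ agrees a.e.\ with a nondecreasing function, and \eqref{small-energy} improves to
\[
\cD(z,\tau)\le\ve_0^2\,r_1^{-2\alpha}\tau^\alpha\quad\hbox{for a.e. }\tau\in(0,r_1^2).
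\]
Lemma \ref{pointwise} with $\beta=\alpha$ now gives the bound \eqref{subcritical} in $P^+_{r_1/2}(z_*)$. Take $O=\widehat P_{r_1/4}(z_*)$, and use Lemma \ref{global} for $y\ge r_1/4$.
\qed

It remains to see how often the smallness condition holds.

\begin{lemma}\label{generic}
For $\mathcal H^n$-a.e.\ $z_*\in\R^m\times(0,\infty)$, the hypothesis of Proposition \ref{decay} holds for some $r>0$.
\end{lemma}
\pf
Let $\nu$ be the measure $|DU|^2\mu_adt$ on $\Rp\times(0,\infty)$, and let $\Theta(z,r)=r^{-n}\nu(P_r^+(z))$. Let $\kappa>0$ and let $S$ be a bounded set on which $\limsup_{r\to0}\Theta(z,r)>\kappa$. For $0<d<1$, Vitali's lemma provides disjoint cylinders $\widehat P_{r_i}(z_i)$, with $z_i\in S$, $r_i<d$ and $\Theta(z_i,r_i)>\kappa$, such that the $\widehat P_{5r_i}(z_i)$ cover $S$. Then
\[
\kappa\sum_ir_i^n\le\nu\big(Q\cap\{y<d\}\big)
\]
for a bounded set $Q$ independent of $d$. The right side tends to $0$ with $d$, so $\mathcal H^n(S)=0$. Consequently $\lim_{r\to0}\Theta(z_*,r)=0$ for $\mathcal H^n$-a.e.\ $z_*$.

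Fix such a point, and let $3r^2<t_*$ and $z\in\widehat P_r(z_*)$. By \eqref{mono}, for a.e.\ $\tau<r^2$,
\begin{align*}
\cD(z,\tau)\le r^{-2}\int_{r^2}^{2r^2}\cD(z,\tau')\,d\tau'
&\le Cr^{-n}\int_{\{|t-t_*|<3r^2\}}e^{-\frac{|X-X_0|^2}{8r^2}}d\nu\\
&\le C\sum_{k\ge2}k^ne^{-(k-2)^2/8}\,\Theta(z_*,kr).
\end{align*}
In the last step we split the domain into $\{|X-X_*|<2r\}$ and the shells $\{(k-1)r\le|X-X_*|<kr\}$, $k\ge3$. The sum does not depend on $z$ or $\tau$. By \eqref{class} and the choice of $z_*$, the function $\Theta(z_*,R)/(1+R^2)$ is bounded on $(0,\infty)$. So the sum tends to $0$ as $r\to0$, by dominated convergence.
\qed

\section{Proof of Theorem \ref{main}: Higher order regularity}

We now show that \eqref{subcritical} implies smoothness. We write $h(y)$ for the function $(x,t)\mapsto h(x,y,t)$, and $H^\sigma$ for the usual Sobolev space on $\R^m\times\R$. The following linear estimate gains a fixed fraction of a derivative. Its proof uses Kaplan's device \cite{Kaplan} of testing with a Hilbert transform in time.

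\begin{lemma}\label{linear}
Let $h$ be bounded and compactly supported in $\R^m\times[0,1)\times\R$, with $Dh,\partial_th\in L^2(\mu_adt)$. Let $\sigma\ge0$, and let $f$ vanish for $y\ge1$ and satisfy $\int_0^1\|f(y)\|_{H^\sigma}\,y^ady<\infty$. Suppose that
\begin{equation}\label{linear-eq}
\iint\big((\partial_th+h)\phi+Dh\cdot D\phi\big)\mu_adt=\iint f\phi\,\mu_adt
\end{equation}
for all bounded $\phi$ with $\phi,D\phi\in L^2(\mu_adt)$. Alternatively, suppose that $h$ has zero trace and that \eqref{linear-eq} holds for all such $\phi$ with zero trace. In both cases,
\[
\int_0^1\|Dh(y)\|^2_{H^{\sigma+s/4}}\,y^ady<\infty .
\]
\end{lemma}
\pf
Let $\hat h(k,y)$ be the unitary Fourier transform of $h$ in $(x,t)$, with $k=(k',k_0)\in\R^m\times\R$. Put $\langle k\rangle=(1+|k|^2)^{1/2}\le1+|k'|^2+|k_0|$ and
\[
\mathcal E(k)=\int_0^1\Big(|\partial_y\hat h|^2+(1+|k'|^2+|k_0|)|\hat h|^2\Big)y^ady .
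\]
By assumption $\mathcal E$ is integrable. If $I\subset[0,1]$ is an interval of length $d=\langle k\rangle^{-1/2}$, then $\int_Iy^{-a}dy\le Cd^{\min\{1,2s\}}\le Cd^s$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{trace}
\sup_{y\in I}|\hat h(k,y)|\le\int_I\big(|\partial_y\hat h|+d^{-1}|\hat h|\big)dy\le C\langle k\rangle^{-s/4}\mathcal E(k)^{1/2}.
\end{equation}
Such intervals cover $[0,1]$. For $R>0$ define $\phi$ by
\[
\hat\phi=(1+i\,{\rm sgn}\,k_0)\,\langle k\rangle^{2\sigma+s/2}\,{\bf 1}_{\{|k|<R\}}\,\hat h .
\]
This function is real and bounded, $\phi,D\phi\in L^2(\mu_adt)$, and $\phi$ has zero trace if $h$ does. Insert it in \eqref{linear-eq}, apply Plancherel's theorem and take real parts. Since ${\rm Re}\big(ik_0(1-i\,{\rm sgn}\,k_0)\big)=|k_0|$, we obtain
\[
J_R:=\int_{|k|<R}\langle k\rangle^{2\sigma+s/2}\mathcal E(k)\,dk
\le\sqrt2\int_0^1\!\int_{|k|<R}\langle k\rangle^{2\sigma+s/2}|\hat f||\hat h|\,dk\,y^ady .
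\]
By \eqref{trace}, the right side is at most $CJ_R^{1/2}\int_0^1\|f(y)\|_{H^\sigma}y^ady$. So $J_R$ stays bounded as $R\to\infty$, which proves the lemma.
\qed

\begin{proposition}\label{smooth}
If \eqref{subcritical} holds for an open set $O\subset\R^m\times(0,\infty)$, then $u\in C^\infty(O)$.
\end{proposition}
\pf
In this proof, constants may depend on everything except $y$. Consider the statement
\begin{equation}\label{induction}
\int_0^1\|D(\zeta U)(y)\|_{H^\sigma}^2\,y^ady<\infty\qquad\hbox{for all }\zeta\in C_0^\infty(O).
\end{equation}
It holds for $\sigma=0$. Since $U$ is smooth at $y=1$ and $y^{-a}$ is integrable on $(0,1)$, integration in $y$ shows that \eqref{induction} implies
\begin{equation}\label{uniform}
\sup_{0<y\le1}\|\zeta U(y)\|_{H^\sigma}<\infty\qquad\hbox{and}\qquad\zeta u\in H^\sigma .
\end{equation}
By the Sobolev embedding theorem, it suffices to show that \eqref{induction} for $\sigma$ implies \eqref{induction} for $\sigma+s/4$.

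\medskip\noindent{\it Step 1. Linear boundary conditions.}
Split the identity map of $\R^\ell$ as
\[
p=\psi_N(p)+\psi_D(p),\qquad\psi_N(p)=\tfrac12(3-|p|^2)p,\qquad\psi_D(p)=\tfrac12(|p|^2-1)p .
\]
On $\Sph$, the gradients of the components of $\psi_N$ are tangent to the sphere, and $\psi_D$ vanishes. Let $\psi$ be a component of $\psi_N$ or of $\psi_D$. Let $\eta=\zeta(x,t)\chi(y)$, where $\zeta\in C_0^\infty(O)$ and $\chi\in C_0^\infty([0,1))$ equals $1$ on $[0,\frac12]$.

Let $\phi$ be as in Lemma \ref{linear}, with zero trace in the case of $\psi_D$. Then $\Phi=\eta\phi\nabla\psi(U)$ is admissible in \eqref{weak}. It follows that $h=\eta\psi(U)$ satisfies \eqref{linear-eq} with
\begin{equation}\label{f}
f=-\eta\sum_{j=1}^{m+1}\nabla^2\psi(U)[\partial_jU,\partial_jU]-2D\eta\cdot D\big(\psi(U)\big)+\psi(U)(\partial_t\eta-L\eta+\eta).
\end{equation}
No boundary term arises from the cut-off, because $\partial_y\eta=0$ near $y=0$. For the same reason $L\eta$ is smooth. In the case of $\psi_D$, the function $h$ has zero trace.

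\medskip\noindent{\it Step 2. The gain of regularity.}
Choose $\tilde\zeta\in C_0^\infty(O)$ equal to $1$ near the support of $\zeta$. In \eqref{f} we may replace $U$ by $Z=\tilde\zeta U$. Then $f$ is a polynomial in $Z$ and $DZ$, of degree at most two in $DZ$, with smooth compactly supported coefficients. By Lemma \ref{global}, \eqref{uniform} and \eqref{subcritical},
\[
\|Z(y)\|_{L^\infty}+\|Z(y)\|_{H^\sigma}\le C,\qquad\|DZ(y)\|_{L^\infty}\le Cy^{\alpha-1}\qquad(0<y\le1).
\]
Since $y^{\alpha-1}\ge1$, the product estimate \eqref{product} gives
\[
\|f(y)\|_{H^\sigma}\le Cy^{\alpha-1}\big(y^{\alpha-1}+\|DZ(y)\|_{H^\sigma}\big)\le C\big(y^{2\alpha-2}+\|DZ(y)\|^2_{H^\sigma}\big).
\]
The right side is integrable against $y^ady$ on $(0,1)$, by \eqref{induction} and because $2\alpha-2+a=2(\alpha-s)-1>-1$. Thus Lemma \ref{linear} applies to every component of $\eta\psi_N(U)$ and $\eta\psi_D(U)$. The sum of these two maps equals $\zeta U$ for $y\le\frac12$, and $U$ is smooth for $\frac12\le y\le1$. This proves \eqref{induction} for $\sigma+s/4$.
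\qed

\noindent{\bf Proof of Theorem \ref{main}.\quad}
Let $\Sigma$ be the set of points of $\R^m\times(0,\infty)$ having no neighborhood in which $u$ agrees a.e.\ with a smooth map. This set is closed in $\R^m\times(0,\infty)$, and $u$ is smooth on its complement. By Propositions \ref{decay} and \ref{smooth}, the hypothesis of Proposition \ref{decay} fails at every point of $\Sigma$, for every $r$. Lemma \ref{generic} gives $\mathcal H^n(\Sigma)=0$, and $n=m+2-2s$.
\qed

\section{Appendix}

We have used two standard facts about Sobolev spaces. First, $C_0^\infty(\overline{\Rp})$ is dense in $H^1(\mu_a)$, and a function with zero trace is a limit of functions in $C_0^\infty(\Rp)$; see \cite{Kufner}. By truncation, the approximations can be taken uniformly bounded if the function is bounded. By a cut-off at infinity, the same statements hold in $H^1(\gamma)$. Second, for $\sigma\ge0$ and $f,g\in H^\sigma\cap L^\infty$,
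\begin{equation}\label{product}
\|fg\|_{H^\sigma}\le C(m,\sigma)\big(\|f\|_{L^\infty}\|g\|_{H^\sigma}+\|g\|_{L^\infty}\|f\|_{H^\sigma}\big);
\end{equation}
see \cite[Lemma A.8]{Tao}.

The two weighted inequalities needed in Section 3 are also classical. We include their proofs.

\begin{lemma}\label{hardy}
Let $\omega(y)=y^ae^{-y^2/4}$ and $b\in[1,2]$. Every $f\in C^1((0,\infty))$ satisfies
\[
\int_0^\infty|f|^2\omega\,dy\le C|f(b)|^2+C\int_0^\infty y^2|f'|^2\omega\,dy .
\]
\end{lemma}
\pf
Put $\Omega(y)=\int_0^y\omega$ for $y<b$, and $\Omega(y)=\int_y^\infty\omega$ for $y>b$. Since $-1<a<1$, we have $\Omega\le Cy\omega$ in both ranges. Integrate the inequality
\[
|f(y)|^2\le|f(b)|^2+2\Big|\int_b^y|f||f'|\Big|
\]
against $\omega$ over a compact interval $I\subset(0,\infty)$ containing $b$. By Fubini's theorem and Young's inequality,
\[
\int_I|f|^2\omega\le C|f(b)|^2+2\int_I|f||f'|\,\Omega\le C|f(b)|^2+\frac12\int_I|f|^2\omega+C\int_Iy^2|f'|^2\omega .
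\]
Absorb the middle term and let $I$ increase to $(0,\infty)$.
\qed

\begin{lemma}\label{poincare}
Let $f\in H^1(\gamma)$. If $\int f\,d\gamma=0$, then $\frac12\|f\|^2\le\|Df\|^2$. If $f$ has zero trace, then $s\|f\|^2\le\|Df\|^2$.
\end{lemma}
\pf
The products of Hermite and Laguerre polynomials
\[
H_{j_1}(x_1/2)\cdots H_{j_m}(x_m/2)\,L_k^{(-s)}(y^2/4)
\]
form a complete orthogonal system in $L^2(\gamma)$, and they are eigenfunctions of $-\cL$ with eigenvalues $\frac12(j_1+\dots+j_m)+k$; see \cite[Chapter V]{Szego}. Denote the normalized nonconstant ones by $\pi_i$, with eigenvalues $\lambda_i\ge\frac12$. They are even in $y$, so $y^a\partial_y\pi_i$ vanishes at $y=0$. Hence $\int Dg\cdot D\pi_i\,d\gamma=\lambda_i\int g\pi_i\,d\gamma$ for all $g\in H^1(\gamma)$. In particular the fields $\lambda_i^{-1/2}D\pi_i$ are orthonormal. If $f$ has mean zero, Bessel's inequality gives
\[
\|Df\|^2\ge\sum_i\lambda_i\Big(\int f\pi_i\,d\gamma\Big)^2\ge\frac12\|f\|^2 .
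\]
For the second assertion we may assume $f\in C_0^\infty(\Rp)$. An integration by parts in $y$, using $a-1=-2s$, gives
\[
0\le\Big\|\partial_yf-\frac{2s}yf\Big\|^2=\|\partial_yf\|^2-s\|f\|^2 ,
\]
as required.
\qed

\end{document}
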